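\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathscr M}
\newcommand{\Leb}{\mathscr L^1}
\newcommand{\1}{\mathbf 1}
\newcommand{\bb}{\bm b}
\newcommand{\BB}{\bm B}

\title[A short proof of non-uniqueness of signed solutions]{A short proof of non-uniqueness of signed measure-valued solutions to the continuity equation with a unique flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
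For a bounded Borel vector field $\bb$, uniqueness of integral curves implies uniqueness of non-negative solutions of $\partial_t\mu_t+\dive(\bb\mu_t)=0$. Bonicatto and Gusev proved that it does not imply uniqueness of signed solutions. They gave a counterexample on the line with total variation integrable in time, and another in the plane with bounded total variation. We give a simpler proof of both results. On the line, the field is the indicator of the graph of an explicit function with a dense set of jumps. The planar example is obtained from this one by letting the second coordinate act as a time delay.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{PDE}
\begin{cases}
\partial_t\mu_t+\dive(\bb\mu_t)=0,\\
\mu_0=\bar\mu,
\end{cases}
\tag{PDE}
\end{equation}
where $\bb\colon[0,T]\times\R^d\to\R^d$ is bounded and Borel and the $\mu_t$ are finite signed measures on $\R^d$. The question is how much can be deduced about \eqref{PDE} from uniqueness for
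\begin{equation}\label{ODE}
\dot\gamma(t)=\bb(t,\gamma(t)).
\tag{ODE}
\end{equation}

A non-negative solution of \eqref{PDE} is an average of Dirac masses moving along solutions of \eqref{ODE}. This is the \emph{superposition principle} \cite[Thm.~8.2.1]{AGS}, and it transfers uniqueness from \eqref{ODE} to non-negative solutions of \eqref{PDE}. Signed solutions are known to be unique when the field is Lipschitz \cite[Prop.~8.1.7]{AGS}, log-Lipschitz and divergence-free \cite{BC}, or subject to an Osgood condition \cite{AB,CJMO}. Ambrosio and Bernard \cite{AB} asked whether a unique flow of homeomorphisms is enough by itself.

Bonicatto and Gusev \cite[Thms.~3.1 and 4.1]{BG} showed that it is not. They found bounded Borel fields whose integral curves are exactly the constant curves, and for which \eqref{PDE} with $\bar\mu=0$ has a non-zero solution
\begin{enumerate}
\item[(i)] in $L^1((0,T);\M(\R))$, for $d=1$;
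\item[(ii)] in $L^\infty((0,T);\M(\R^2))$, for $d=2$.
\end{enumerate}
Both examples start from two complementary sets $P,N\subset\R$ that meet every interval in positive measure, as in an earlier example of Gusev \cite{Gus}. In (i) the solution is placed on the graph of a primitive of $\1_P-\1_N$ and is analysed with the area formula. Example (ii) is a separate construction. It needs a Gauss--Green formula for a discontinuous field, the cancellation of boundary terms among the eight faces of an octahedron in space-time, and a non-existence result for an ordinary differential equation.

More recently, Colombo and Sorella \cite[Thm.~1.5]{CS} showed that the superposition principle can fail for signed solutions when the field is continuous and divergence-free. Their building block has non-unique non-negative solutions, so that result does not concern unique flows. We know of no proof of (i) and (ii) other than the one in \cite{BG}.

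We prove (i) and (ii) in Theorems~\ref{t-L1} and~\ref{t-Linfty}, with two changes to the argument. The first is to replace the oscillating sign $\1_P-\1_N$ by jumps. The field is the indicator of the graph $\{t=f(x)\}$ of
\begin{equation}\label{e-f}
f(x):=1+x-\sum_{k\,:\,q_k<x}2^{-k},\qquad x\in[0,1],
\end{equation}
where $q_1,q_2,\dots$ lists the rationals of $(0,1)$ without repetition. Positive mass moves along the graph at unit speed, and negative mass rests on the vertical segments that fill the jumps. Mass at rest is compatible with the zero velocity off the graph, so these segments need no further modification, and no sets $P,N$ have to be built.

The second change is to deduce (ii) from (i). We run the one-dimensional example on each horizontal line of the plane, delayed by the height of the line. The total variation at a fixed time is then bounded by a time integral of the one-dimensional total variation. This replaces the whole octahedral construction. Beyond calculus and basic integration theory, we use only the disintegration theorem, which \cite{BG} also uses.

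Three ideas are taken from \cite{BG}: supporting the field on a graph $\{t=f(x)\}$, excluding moving integral curves by a comparison of slopes, and attaching resting Dirac masses to the two ends of the graph. The description of signed solutions by curves that run both forward and backward in time is due to Ambrosio and Bernard \cite{AB}, following Smirnov \cite{Smi}. It motivates the example but does not enter the proof.

\section{Preliminaries}

We write $\M(\R^d)$ for the finite signed Borel measures on $\R^d$, $\|\mu\|:=|\mu|(\R^d)$ for the total variation, and $\Leb$ for the Lebesgue measure on $\R$. As usual, an \emph{integral curve} (or \emph{characteristic}) of $\bb$ on an interval is an absolutely continuous curve that satisfies \eqref{ODE} for a.e.\ $t$.

\begin{definition}
A family $\{\mu_t\}\subset\M(\R^d)$ is \emph{Borel} if $t\mapsto\mu_t(A)$ is Borel for each Borel set $A$. It belongs to $L^p((0,T);\M(\R^d))$ if, moreover, $t\mapsto\|\mu_t\|$ is in $L^p(0,T)$.
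\end{definition}

For a Borel family, $t\mapsto\|\mu_t\|$ is Borel. So is $(t,z)\mapsto\int g(z,x)\,d\mu_t(x)$ for every bounded Borel $g$, by the monotone class theorem.

\begin{definition}
A family in $L^1((0,T);\M(\R^d))$ \emph{solves \eqref{PDE} with zero initial condition} if
\[
\int_0^T\int_{\R^d}(\partial_t\varphi+\bb\cdot\nabla\varphi)\,d\mu_t\,dt=0
\qquad\text{for all }\varphi\in C^1_c([0,T)\times\R^d).
\]
\end{definition}

Our fields and measures will be defined for all $t\in\R$, with $\mu_t=0$ for $t\le0$. Every test function above extends to an element of $C^1_c(\R\times\R^d)$ that vanishes for $t\ge T$. It is therefore enough to check that
\begin{equation}\label{e-weak}
\int_\R\int_{\R^d}(\partial_t\varphi+\bb\cdot\nabla\varphi)\,d\mu_t\,dt=0
\qquad\text{for all }\varphi\in C^1_c(\R\times\R^d).
\end{equation}

We need the disintegration theorem in the following form \cite[Sect.~5.3]{AGS}.

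\begin{proposition}\label{p-dis}
Let $\sigma$ be a Borel probability measure on $\R\times\R$ with first marginal $\pi$. There is a Borel family $\{p_t\}_{t\in\R}$ of probability measures on $\R$ such that, for every bounded Borel function $g$,
\[
\int_{\R\times\R}g\,d\sigma=\int_\R\int_\R g(t,x)\,dp_t(x)\,d\pi(t).
\]
\end{proposition}

\section{Non-uniqueness in \texorpdfstring{$L^1((0,T);\M(\R))$}{L1(0,T;M(R))}}

We start with the example on the line.

\begin{theorem}\label{t-L1}
Let $T=4$. There are a Borel field $\bb\colon[0,T]\times\R\to\{0,1\}$ and a family $\{\mu_t\}\in L^1((0,T);\M(\R))$ such that:
\begin{enumerate}
\item[(i)] the integral curves of $\bb$ are exactly the constant curves;
\item[(ii)] $\{\mu_t\}$ solves \eqref{PDE} with zero initial condition, and $\mu_t=\delta_1-\delta_0$ for $t\ge2$.
\end{enumerate}
\end{theorem}

\subsection{An auxiliary identity}
Let $f$ be given by \eqref{e-f}. Then $0<f<2$ and $f(0)=f(1)=1$. Since the $q_k$ are dense,
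\begin{equation}\label{e-slope}
f(y)-f(x)<y-x\qquad\text{whenever }0\le x<y\le1.
\end{equation}
At $q_k$ the function $f$ jumps down across the interval
\[
J_k:=\bigl(f(q_k)-2^{-k},\,f(q_k)\bigr)\subset(0,2).
\]
The next lemma is an elementary case of the chain rule for functions of bounded variation.

\begin{lemma}\label{l-chain}
For every $\varphi=\varphi(t,x)\in C^1(\R^2)$,
\begin{equation}\label{e-chain}
\int_0^1(\partial_t\varphi+\partial_x\varphi)(f(x),x)\,dx-\sum_{k}\int_{J_k}\partial_t\varphi(t,q_k)\,dt=\varphi(1,1)-\varphi(1,0).
\end{equation}
\end{lemma}

\begin{proof}
Define $f_n$ by keeping only the terms $k\le n$ in \eqref{e-f}. The function $x\mapsto\varphi(f_n(x),x)$ is piecewise $C^1$, with jumps at $q_1,\dots,q_n$, and $f_n'=1$ between the jumps. By the fundamental theorem of calculus,
\begin{multline*}
\int_0^1(\partial_t\varphi+\partial_x\varphi)(f_n(x),x)\,dx
-\sum_{k\le n}\int_{f_n(q_k)-2^{-k}}^{f_n(q_k)}\partial_t\varphi(t,q_k)\,dt\\
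=\varphi(f_n(1),1)-\varphi(1,0).
\end{multline*}
Now $f_n\to f$ uniformly, and the $k$-th term of the sum has modulus at most $2^{-k}\max_{[0,2]\times[0,1]}|\partial_t\varphi|$. Dominated convergence gives \eqref{e-chain}.
\end{proof}

\subsection{Construction of the field and of the solution}
For $(t,x)\in\R^2$ set
\[
\bb(t,x):=\begin{cases}1&\text{if }x\in[0,1]\text{ and }t=f(x),\\0&\text{otherwise.}\end{cases}
\]
This field is Borel, because $f$ is. Note that
\begin{equation}\label{e-vertical}
\text{for each $x$, there is at most one $t$ with $\bb(t,x)\ne0$.}
\end{equation}

Let $m:=\sum_k\1_{J_k}$, so that $\int_\R m\,dt=1$. Applying \eqref{e-chain} to $\varphi(t,x)=\int_0^t\psi(s)\,ds$ with $\psi\in C_c(\R)$, we get
\begin{equation}\label{e-marginal}
\int_0^1\psi(f(x))\,dx=\int_\R\psi(t)\,m(t)\,dt.
\end{equation}
Thus the image of $\Leb\llcorner[0,1]$ under $x\mapsto(f(x),x)$ has first marginal $m\Leb$. Proposition~\ref{p-dis} provides a Borel family of probability measures $p_t$ such that
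\begin{equation}\label{e-pt}
\int_\R m(t)\int_\R g(t,x)\,dp_t(x)\,dt=\int_0^1g(f(x),x)\,dx
\end{equation}
for every bounded Borel $g$. We define (see Figure~\ref{fig})
\begin{equation}\label{e-mu}
\mu_t:=m(t)\,p_t-\sum_k\1_{J_k}(t)\,\delta_{q_k}+\1_{(1,\infty)}(t)\,(\delta_1-\delta_0)
\end{equation}
when $m(t)<\infty$, and $\mu_t:=0$ on the Borel null set $\{m=\infty\}$. This is a Borel family. Since $m$ vanishes outside $(0,2)$,
\begin{equation}\label{e-props}
\mu_t=0\ \text{ for }t\le0,\qquad
\mu_t=\delta_1-\delta_0\ \text{ for }t\ge2,\qquad
\|\mu_t\|\le2m(t)+2.
\end{equation}
In particular $\{\mu_t\}\in L^1((0,T);\M(\R))$.

\begin{figure}[ht]
\begin{tikzpicture}[x=4.2cm,y=4.2cm,>=latex]
\draw[->] (-0.2,0.6)--(1.2,0.6) node[right]{$x$};
\draw[->] (-0.2,0.6)--(-0.2,1.55) node[left]{$t$};
\draw[very thick] (0,1)--(0.25,1.25);
\draw[very thick] (0.25,1)--(0.5,1.25);
\draw[very thick] (0.5,0.75)--(0.75,1);
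\draw[very thick] (0.75,0.875)--(1,1.125)--(1,1.5);
\draw[very thick,dashed] (0,1)--(0,1.5);
\draw[very thick,dashed] (0.25,1)--(0.25,1.25);
\draw[very thick,dashed] (0.5,0.75)--(0.5,1.25);
\draw[very thick,dashed] (0.75,0.875)--(0.75,1);
\foreach \p/\lab in {0/{0},0.25/{q_2},0.5/{q_1},0.75/{q_3},1/{1}}
  \draw (\p,0.615)--(\p,0.585) node[below]{$\lab$};
\end{tikzpicture}
\caption{The construction with three jumps. Solid lines carry positive mass and dashed lines carry negative mass. Only the mass on the slanted lines moves.}
\label{fig}
\end{figure}

\begin{lemma}\label{l-pde}
The pair $(\bb,\{\mu_t\})$ satisfies \eqref{e-weak}.
\end{lemma}

\begin{proof}
Let $\varphi\in C^1_c(\R^2)$ and $g:=\partial_t\varphi+\bb\,\partial_x\varphi$. At the points $(f(x),x)$ we have $g=\partial_t\varphi+\partial_x\varphi$. For each fixed $x$ we have $g(\cdot,x)=\partial_t\varphi(\cdot,x)$ a.e., by \eqref{e-vertical}. Hence \eqref{e-pt} and \eqref{e-mu} give
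\begin{align*}
\int_\R\int_\R g\,d\mu_t\,dt
&=\int_0^1(\partial_t\varphi+\partial_x\varphi)(f(x),x)\,dx-\sum_k\int_{J_k}\partial_t\varphi(t,q_k)\,dt\\
&\quad+\int_1^\infty\bigl(\partial_t\varphi(t,1)-\partial_t\varphi(t,0)\bigr)\,dt.
\end{align*}
The first line on the right equals $\varphi(1,1)-\varphi(1,0)$ by Lemma~\ref{l-chain}, and the second equals $\varphi(1,0)-\varphi(1,1)$.
\end{proof}

The following lemma completes the proof of Theorem~\ref{t-L1}.

\begin{lemma}\label{l-ode}
On any time interval, the integral curves of $\bb$ are exactly the constant curves.
\end{lemma}

\begin{proof}
Constant curves are integral curves by \eqref{e-vertical}. Conversely, let $\gamma$ be an integral curve, so that $0\le\dot\gamma\le1$ a.e. Suppose that $\bb(s,\gamma(s))=\bb(t,\gamma(t))=1$ for some $s<t$, and put $x:=\gamma(s)$, $y:=\gamma(t)$. Then $0\le y-x\le t-s$. Also $f(x)=s<t=f(y)$, so $x\ne y$. By \eqref{e-slope},
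\[
t-s=f(y)-f(x)<y-x\le t-s,
\]
which is impossible. So $\bb(t,\gamma(t))\ne0$ for at most one $t$, and $\gamma$ is constant.
\end{proof}

\begin{remark}
As in \cite{BG}, the solution on the line is not in $L^\infty((0,T);\M(\R))$. By \eqref{e-pt}, the measure $m(t)p_t$ gives no mass to $\Q$ for a.e.\ $t$, so $\|\mu_t\|\ge m(t)$ a.e. By \eqref{e-marginal}, each set $f^{-1}(J_k)$ has positive measure and hence contains an irrational point. Since $f$ is continuous there, $J_j\subset J_k$ for some $j>k$. Iterating, we see that $m$ is not essentially bounded.
\end{remark}

\section{Non-uniqueness in \texorpdfstring{$L^\infty((0,T);\M(\R^2))$}{Linf(0,T;M(R2))}}

One more space variable turns the integral bound of the previous section into a uniform one.

\begin{theorem}\label{t-Linfty}
Let $T=4$. There are a Borel field $\BB\colon[0,T]\times\R^2\to\{(0,0),(1,0)\}$ and a family $\{\nu_t\}\in L^\infty((0,T);\M(\R^2))$ such that:
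\begin{enumerate}
\item[(i)] the integral curves of $\BB$ are exactly the constant curves;
\item[(ii)] $\{\nu_t\}$ solves \eqref{PDE} for the field $\BB$ with zero initial condition, and $\nu_t=(\delta_1-\delta_0)\otimes(\Leb\llcorner[0,1])$ for $t\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
With $\bb$ and $\mu_t$ as above, define for $t\in\R$
\[
\BB(t,x,y):=\bigl(\bb(t-y,x),\,0\bigr),\qquad
\nu_t:=\int_0^1\mu_{t-y}\otimes\delta_y\,dy.
\]

\textit{The uniform bound.}
By \eqref{e-props}, for every $t$,
\[
\|\nu_t\|\le\int_0^1\|\mu_{t-y}\|\,dy\le2\int_\R m\,ds+2=4.
\]
The family $\{\nu_t\}$ is Borel by Fubini's theorem. Again by \eqref{e-props}, it vanishes for $t\le0$ and has the stated value for $t\ge3$.

\textit{The equation.}
Given $\varphi\in C^1_c(\R\times\R^2)$, put $\varphi^y(s,x):=\varphi(s+y,x,y)$. Fubini's theorem and the substitution $s=t-y$ yield
\[
\int_\R\int_{\R^2}(\partial_t\varphi+\BB\cdot\nabla\varphi)\,d\nu_t\,dt
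=\int_0^1\left[\int_\R\int_\R(\partial_s\varphi^y+\bb\,\partial_x\varphi^y)\,d\mu_s\,ds\right]dy.
\]
The bracket vanishes for every $y$ by Lemma~\ref{l-pde}.

\textit{The characteristics.}
A curve $(\gamma_1,\gamma_2)$ is an integral curve of $\BB$ if and only if $\gamma_2$ is a constant $y$ and $s\mapsto\gamma_1(s+y)$ is an integral curve of $\bb$ on $[-y,T-y]$. By Lemma~\ref{l-ode}, this holds exactly when $(\gamma_1,\gamma_2)$ is constant.
\end{proof}

\begin{thebibliography}{CJMO17}

\bibitem[AB08]{AB}
L.~Ambrosio and P.~Bernard, \emph{Uniqueness of signed measures solving the continuity equation for Osgood vector fields}, Rend. Lincei Mat. Appl. \textbf{19} (2008), 237--245.

\bibitem[AGS08]{AGS}
L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem[BC94]{BC}
H.~Bahouri and J.-Y.~Chemin, \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Rational Mech. Anal. \textbf{127} (1994), 159--181.

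\bibitem[BG19]{BG}
P.~Bonicatto and N.~A.~Gusev, \emph{Non-uniqueness of signed measure-valued solutions to the continuity equation in presence of a unique flow}, Rend. Lincei Mat. Appl. \textbf{30} (2019), 511--531. Theorem numbers refer to arXiv:1809.10216.

\bibitem[CJMO17]{CJMO}
A.~Clop, H.~Jylh\"a, J.~Mateu and J.~Orobitg, \emph{Well-posedness for the continuity equation for vector fields with suitable modulus of continuity}, arXiv:1701.04603 (2017).

\bibitem[CS26]{CS}
R.~Colombo and M.~Sorella, \emph{On the optimal uniqueness of signed solutions for the continuity equation with Sobolev velocity fields}, arXiv:2612.02149 (2026).

\bibitem[Gus18]{Gus}
N.~A.~Gusev, \emph{A necessary and sufficient condition for existence of measurable flow of a bounded Borel vector field}, Mosc. Math. J. \textbf{18} (2018), 85--92.

\bibitem[Smi94]{Smi}
S.~K.~Smirnov, \emph{Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows}, St. Petersburg Math. J. \textbf{5} (1994), 841--867.

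\end{thebibliography}

\end{document}
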